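\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\title{Almost isometric stabilization of mixed Tsirelson norms on $\ell_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that no mixed Tsirelson norm, classical or modified, distorts a subspace of $\ell_p$, $1<p<\infty$, by any factor greater than one. For the modified norm of $T[\ca_r,r^{-1/q}]$ we find the exact multiple of the $\ell_p$ norm at which it stabilizes. For the classical norm this multiple depends on the subspace. Moreover, every isomorphic copy of $\ell_p$ in a classical mixed Tsirelson space contains almost isometric copies of $\ell_p$.
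\end{abstract}

\section{Preliminaries}

An equivalent norm $\lambda$-distorts a Banach space if, on the unit sphere of every infinite dimensional subspace, it takes two values with ratio at least $\lambda$. James \cite{j} showed that $\ell_1$ and $c_0$ cannot be $\lambda$-distorted for any $\lambda>1$. Odell and Schlumprecht \cite{os} showed that $\ell_p$, $1<p<\infty$, can be $\lambda$-distorted for every $\lambda$. Their norms are carried over from Schlumprecht space by a nonlinear map, and one would like to have distorting norms with a direct definition. Implicit norms of Tsirelson type suggest themselves, since some of them are equivalent to the norm of $\ell_p$ \cite{b,ad}.

Pelczar \cite{p} examined the norm $\|\cdot\|_{p,r}$ of $T[\ca_r,r^{-1/q}]$, where $\frac1p+\frac1q=1$, and its modified version $|\cdot|_{p,r}$. She proved that every infinite dimensional subspace of $\ell_p$ contains a further one on which
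$$4^{-6}\|x\|_p\le(\log_2r)^{1/p}\,|x|_{p,r}\le 3\cdot4^7(p+q)\|x\|_p .$$
So the distortion produced by $|\cdot|_{p,r}$ is at most $3\cdot4^{13}(p+q)$, and that of $\|\cdot\|_{p,r}$ is at most three times as large. An earlier result of this kind, for Tsirelson space, is due to Odell and Tomczak-Jaegermann \cite{ot}. We know of no improvement of Pelczar's bound. It leaves open whether these norms distort $\ell_p$ by a smaller factor, and it does not apply to mixed norms, which are built from several, possibly infinitely many, families of sets. The closest results in the mixed case are isomorphic ones: Manoussakis and Pelczar \cite[Propositions 2.11 and 2.12]{mp} gave conditions under which a space $T[(\ca_n,\theta_n)_n]$ is saturated with $\ell_p$, or contains no $\ell_p$.

We show that there is no distortion at all. Every mixed Tsirelson norm that is continuous on $\ell_p$, classical or modified, is as close as we wish to a multiple of $\|\cdot\|_p$ on a suitable subspace of any given infinite dimensional subspace (Theorem \ref{main}). The defining families and weights are arbitrary. The same argument shows that a classical mixed Tsirelson space contains no distorted copy of $\ell_p$ (Theorem \ref{copies}). For $|\cdot|_{p,r}$ the multiple is always
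$$\gamma_{p,r}=\frac{q\,(1-r^{-1/q})}{(1-r^{-1})^{1/q}\,(\ln r)^{1/p}} ,$$
whereas for $\|\cdot\|_{p,r}$ it lies between $2^{-1/q}\gamma_{p,r}$ and $\gamma_{p,r}$ and varies with the subspace (Theorem \ref{constants}).

The proof adapts the maximality argument of James to types in the sense of Krivine and Maurey \cite{km}. We do not assume that the norm is stable in their sense. The implicit equation is used instead, to show that the types produced by Krivine's theorem \cite{k} satisfy an exact lower $\ell_p$ estimate. A maximal type of this kind then turns out to give the upper estimate as well.

\

We work over the reals. Throughout, $1<p,q<\infty$ and $\frac1p+\frac1q=1$. The space of finitely supported sequences is $c_{00}$, its unit vectors are $e_i$, and $\langle x,f\rangle=\sum_ix(i)f(i)$. The restriction of $x$ to a set $E$ is written $Ex$. For finite sets, $E<F$ means $\max E<\min F$. This notation applies to vectors through their supports, and $x>l$ means $\supp x\subseteq(l,\infty)$. A block sequence is a sequence of nonzero vectors $x_1<x_2<\cdots$. Its linear span $[x_i]$ is called a block subspace. Concatenation of finite sequences is denoted by $v^\frown w$.

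\section{Classical and modified mixed Tsirelson norms}

A family of finite subsets of $\N$ is \emph{regular} if it is compact, closed under taking subsets, and closed under moving elements to the right. An example is $\ca_r=\{F:|F|\le r\}$. The following definition is standard (cf. \cite{ad,adkm}), and we phrase it so as to cover both versions at once.

\begin{definition}
A finite sequence of finite sets is \emph{separated} if its nonempty terms are successive (the classical case), or pairwise disjoint (the modified case). It is \emph{$\cm$-admissible} if, in addition, the minima of its nonempty terms form a set in $\cm$. For vectors these words refer to the supports.

Fix finitely or countably many regular families $\cm_n$ and numbers $0<\theta_n<1$. Let $K$ be the smallest subset of $c_{00}$ that contains all $\pm e_i$ and contains $\theta_n(f_1+\dots+f_m)$ whenever $f_1,\dots,f_m\in K$ is $\cm_n$-admissible. The classical, respectively modified, \emph{mixed Tsirelson norm} is
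$$\|x\|=\sup\{\langle x,f\rangle:f\in K\},\qquad x\in c_{00}.$$
The completion of $c_{00}$ in this norm is the corresponding mixed Tsirelson space.
\end{definition}

The single pair $(\ca_r,r^{-1/q})$, $r\ge2$, gives $\|\cdot\|_{p,r}$ in the classical case and $|\cdot|_{p,r}$ in the modified case. Both norms are equivalent to $\|\cdot\|_p$.

\begin{remark}\label{basic}\rm
\begin{enumerate}
\item[(a)] The basis $(e_i)$ is $1$-unconditional, and $\|\cdot\|_\infty\le\|\cdot\|\le\|\cdot\|_1$. An admissible sequence remains admissible if its sets are replaced by subsets.
\item[(b)] Every $f\in K$ has a tree-analysis, which records how it is built from the vectors $\pm e_i$. Let $E$ meet $\supp f$. Restrict the tree to $E$, make all signs positive, and omit the operations with $m=1$. This gives $f'\in K$ with $\supp f'=E\cap\supp f$ and $f'\ge|Ef|$, in whose tree every non-terminal node has at least two immediate successors. We call such functionals \emph{reduced}.
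\item[(c)] If $E_1,\dots,E_m$ is $\cm_n$-admissible, then $\theta_n\sum_i\|E_ix\|\le\|x\|$. By (b), $\|x\|$ is the larger of $\|x\|_\infty$ and the supremum of these sums over all $n$ and all admissible sequences of at least two nonempty subsets of $\supp x$.
\end{enumerate}
\end{remark}

\noindent\textbf{Notation.} With $\sup\emptyset=0$, put
$$d=\sup\{\theta_nm^{1/q}:\ m\ge2,\ \cm_n\text{ contains a set with }m\text{ elements}\}.$$

If $d\le1$, then $\|\cdot\|\le\|\cdot\|_p$, because reduced functionals lie in the unit ball of $\ell_q$. If $F\in\cm_n$ has $m$ elements, then every separated $m$-tuple of sets to the right of $F$ is $\cm_n$-admissible. Applying Remark \ref{basic}(c) $j$ times, we get
\begin{equation}\label{iterate}
\|x\|\ge\theta_n^j\sum_{i=1}^{m^j}\|E_ix\|\qquad\text{for }x>\max F\text{ and separated }E_1,\dots,E_{m^j}.
\end{equation}

\begin{definition}
Given a block sequence $(b_i)$, put $N(\sum_ia_ib_i)=(\sum_i|a_i|^p)^{1/p}$. We call $(b_i)$ an \emph{$\ell_p$-sequence} if there is $\delta>0$ such that $\delta N(x)\le\|x\|\le N(x)$ for all $x\in[b_i]$. A vector $x\in[b_i]$ is \emph{normalized} if $N(x)=1$.
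\end{definition}

For the classical spaces $T[(\ca_n,\theta_n)_n]$, the next lemma is essentially \cite[Proposition 2.12]{mp}.

\begin{lemma}\label{critical}
If there is an $\ell_p$-sequence $(b_i)$, then $d\le1$. If moreover the norm is classical, or $\sup_i\|b_i\|_p<\infty$, then $d=1$.
\end{lemma}

\begin{proof}
Applying \eqref{iterate} to a sum of $m^j$ of the vectors $b_i$ gives $\delta\theta_n^jm^j\le m^{j/p}$ for all $j$. Hence $d\le1$.

For the second assertion, let $x=\sum_i a_ib_i$. In the classical case $E$ will range over intervals, and $N_E(x)$ is the $\ell_p$ norm of the coefficients $a_i$ with $\supp b_i\subseteq E$. In the other case $E$ ranges over all sets, and $N_E(x)=\|Ex\|_p$. In both cases $N_{\N}\le CN$ for some $C$, and $\sum_iN_{E_i}(x)^p\le N_E(x)^p$ for disjoint $E_i\subseteq E$.

Say that a normalized block sequence $(y_i)$ in $[b_i]$ has property $P(\lambda,B)$ if
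$$\|Ey\|\le\lambda N_E(y)+B\max_i|a_i|\qquad\text{for all }E\text{ and all }y=\sum_ia_iy_i .$$
The sequence $(b_i)$ has $P(1,2)$. In the classical case this holds because an interval cuts at most two of the $b_i$, and in the other case because $\|\cdot\|\le\|\cdot\|_p$.

We claim that if $(y_i)$ has $P(\lambda,B)$, then some normalized block sequence of $(y_i)$ has $P(d\lambda,B+2)$. Choose inductively integers $1=m_0<m_1<\cdots$ and successive vectors $y_j'=|F_j|^{-1/p}\sum_{i\in F_j}y_i$ with
$$|F_j|^{-1/p}\le\frac1{m_{j-1}},\qquad m_j^{-1/q}\sum_{k\le j}\|y_k'\|_1\le1 .$$
Let $y=\sum_ja_jy_j'$ with $\max_j|a_j|=1$. Then $\|Ey\|_\infty\le1$. Consider a sum $\theta_n\sum_{i=1}^m\|E_iy\|$ as in Remark \ref{basic}(c), with $m\ge2$ and $E_i\subseteq E$. In the classical case enlarge each $E_i$ to the smallest interval containing it. We have $\theta_n\le dm^{-1/q}$.

Take $j$ with $m_{j-1}\le m<m_j$. The vectors $y_k'$ with $k<j$ together contribute at most $m^{-1/q}\sum_{k<j}\|y'_k\|_1\le1$ to the sum. The vector $y_j'$ contributes at most $\|y_j'\|\le1$. The remainder $y''=\sum_{k>j}a_ky_k'$ has coefficients at most $1/m$ with respect to $(y_i)$. By H\"older's inequality it contributes at most
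$$dm^{-1/q}\sum_{i=1}^m\Big(\lambda N_{E_i}(y'')+\frac Bm\Big)\le d\lambda N_E(y)+B .$$
This proves the claim.

Thus for every $k$ some normalized block sequence has $P(d^k,2k+2)$. Long normalized averages of that sequence show that $\delta\le Cd^k$. Hence $d=1$.
\end{proof}

\section{Types of mixed Tsirelson norms}

In this section we fix an $\ell_p$-sequence $(b_i)$, so that $d\le1$. Unless stated otherwise, block sequences and block subspaces are taken inside $[b_i]$.

\

\noindent\textbf{Notation.} Let $W$ be the set of finite sequences of positive reals, including the empty one. Fix finite sets $\{(1)\}=W_1\subseteq W_2\subseteq\cdots$ whose union is the set of rational sequences in $W$. For $w=(w_1,\dots,w_m)\in W$ and $x\in c_{00}$ put
$$\|x\|_w=\sup\Big\{\sum_{i=1}^mw_i\|E_ix\|:\ E_1,\dots,E_m\text{ separated}\Big\}.$$

These are $1$-unconditional seminorms, and $\|x\|_{(1)}=\|x\|$. For $w,w'$ of the same length,
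\begin{equation}\label{lip}
\|x\|_w\le\|w\|_1\|x\|,\qquad \big|\|x\|_w-\|x\|_{w'}\big|\le\|w-w'\|_1\|x\| .
\end{equation}
For all $v,v'\in W$ and $x<x'$,
\begin{equation}\label{concat}
\|x+x'\|_{v^\frown v'}\ge\|x\|_v+\|x'\|_{v'} .
\end{equation}

The first lemma says that a fixed vector interacts with distant vectors only through these seminorms.

\begin{lemma}\label{holes}
Let $y\in c_{00}$, $w\in W$ and $\eps>0$. There are $l\in\N$ and finitely many pairs $(c_j,v_j)\in[0,\infty)\times W$ such that
$$\Big|\,\|y+x\|_w-\max_j\big(c_j+\|x\|_{v_j}\big)\Big|\le\eps\qquad\text{for all }x\in c_{00}\text{ with }x>l,\ \|x\|\le1 .$$
\end{lemma}

\begin{proof}
We may assume that $y\ne0$, that $w=(w_1,\dots,w_m)$ is nonempty, and that all vectors are nonnegative. Put $\eta=\eps/(4\|y\|_1)$ and $\omega=\max_iw_i$.

Let $x>y$. Choose nonnegative $f_1,\dots,f_m\in K\cup\{0\}$, with separated supports contained in $\supp(y+x)$, so that $g=\sum_iw_if_i$ attains $\|y+x\|_w$ up to $\eps/4$. Delete the coordinates $k\in\supp y$ with $g(k)<\eta$ and pass to reduced functionals, keeping the same notation. Then
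$$\langle y+x,g\rangle\ge\|y+x\|_w-\eps/2,\qquad g(k)\ge\eta\ \text{ for }k\in\supp g\cap\supp y .$$
Call a node in the trees of the $f_i$ \emph{active} if its support meets $\supp y$. Call it a \emph{hole} if it is not active and is either a root or an immediate successor of an active node. Let $h_1,\dots,h_J$ be the holes, ordered by the minima of their supports. They are separated, and
$$g=(\supp y)g+\sum_{i=1}^Jv(i)h_i,\qquad 0<v(i)\le\omega .$$
With $c=\langle y,g\rangle$ and $v=(v(1),\dots,v(J))$ we obtain
\begin{equation}\label{up}
\|y+x\|_w\le c+\|x\|_v+\eps/2 .
\end{equation}

Next we bound $J$. Let $k\in\supp g\cap\supp y$, and let $n_1,\dots,n_D\ge2$ be the numbers of immediate successors of the nodes on the branch leading to $e_k$. Since $d\le1$, we have $\eta\le g(k)\le\omega(n_1\cdots n_D)^{-1/q}$. So $n_1+\dots+n_D\le n_1\cdots n_D\le(\omega/\eta)^q$. Every active node lies on such a branch. Therefore $J\le m+|\supp y|(\omega/\eta)^q$, a bound independent of $x$.

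Now let $x'$ lie to the right of both $y$ and $g$. Let $h_1',\dots,h_J'\in K\cup\{0\}$ have separated supports contained in $\supp x'$, and replace each $h_i$ by $h_i'$ in the trees. The minimum of the support of an active node lies in $\supp y$, so it does not change. Each hole either disappears or has its minimum moved to the right. Disjointness is preserved, and in the classical case so is the order. Since the families $\cm_n$ are regular, all operations remain admissible. We obtain separated functionals $f_i'\in K\cup\{0\}$ with
$$\sum_iw_i\langle y+x',f_i'\rangle=c+\sum_iv(i)\langle x',h_i'\rangle .$$
Taking the supremum over the $h_i'$ gives
\begin{equation}\label{down}
\|y+x'\|_w\ge c+\|x'\|_v .
\end{equation}

As $x$ varies, the pairs $(c,v)$ have bounded length and bounded entries. Choose finitely many of them, $(c_j,v_j)$, so that every pair is within $\ell_1$ distance $\eps/2$ of a chosen pair of the same length. Take $l$ beyond the supports of $y$ and of the functionals $g$ that gave the chosen pairs. The lemma follows from \eqref{lip}, \eqref{up} and \eqref{down}.
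\end{proof}

\begin{definition}
A normalized block sequence $(x_k)$ \emph{generates the type} $\tau:W\to[0,\infty)$ if $\|x_k\|_w\to\tau(w)$ for every $w\in W$. For $y\in c_{00}$ and $0\le b\le1$ we then put
$$\|y+b\tau\|_w=\lim_l\|y+bx_l\|_w .$$
We say that $(x_k)$ satisfies the \emph{lower estimate} if
$$\liminf_k\|ax_k+b\tau\|_w\ge\tau(w)$$
for all $w\in W$ and all $a,b\ge0$ with $a^p+b^p=1$. It satisfies the \emph{upper estimate} if $\limsup_k\|ax_k+b\tau\|_w\le\tau(w)$ for all such $w,a,b$.
\end{definition}

By Lemma \ref{holes} the limit $\|y+b\tau\|_w$ exists and depends only on $\tau$, not on the sequence generating it. Indeed, in the notation of that lemma it is within $\eps$ of $\max_j(c_j+b\tau(v_j))$. By \eqref{lip} it is Lipschitz in $(y,b)$ with constant $\|w\|_1$. Also by \eqref{lip}, the conditions in the definition need only be checked for rational $w$.

The following selection argument is familiar from the theory of stable spaces \cite{km}.

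\begin{lemma}\label{select}
Let $(x_k)$ generate $\tau$ and satisfy the lower estimate. Then it has a subsequence $(z_i)$ such that
\begin{equation}\label{sel}
\|y+z\|_w\ge\|y+N(z)\tau\|_w-2^{1-k}
\end{equation}
whenever $k\in\N$, $w\in W_k$, $y\in[z_i]_{i<k}$, $z\in[z_i]_{i\ge k}$ and $N(y+z)\le1$. If $(x_k)$ also satisfies the upper estimate, we can arrange in addition that $\|y+z\|_w\le\|y+N(z)\tau\|_w+2^{1-k}$.
\end{lemma}

\begin{proof}
Let $a,b\ge0$ and $c=(a^p+b^p)^{1/p}\le1$. By homogeneity, $\liminf_k\|ax_k+b\tau\|_v\ge c\tau(v)$ for all $v\in W$. Apply Lemma \ref{holes} to $x=ax_k+bx_l$, and let first $l\to\infty$ and then $k\to\infty$. We get, for all $y$ and $w$,
$$\liminf_k\|y+ax_k+b\tau\|_w\ge\|y+c\tau\|_w .$$
The functions involved are equicontinuous in $(y,a,b)$. By compactness we can therefore choose $z_1,z_2,\dots$ inductively so that
$$\|y+az_i+b\tau\|_w\ge\|y+(|a|^p+b^p)^{1/p}\tau\|_w-2^{-i}$$
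for $w\in W_i$, $y\in[z_j]_{j<i}$, $b\ge0$ and $N(y)^p+|a|^p+b^p\le1$. The sign of $a$ is irrelevant by unconditionality.

Given $y$ and $z=\sum_{j\ge k}a_jz_j$ as in the statement, put
$$D_i=\Big\|y+\sum_{k\le j<i}a_jz_j+\Big(\sum_{j\ge i}|a_j|^p\Big)^{1/p}\tau\Big\|_w,\qquad i\ge k .$$
Then $D_k=\|y+N(z)\tau\|_w$, $D_{i+1}\ge D_i-2^{-i}$, and $D_i=\|y+z\|_w$ for large $i$. This proves \eqref{sel}. Under the upper estimate the reverse inequalities are imposed at the same time, in the same way.
\end{proof}

\begin{definition}
A function $\tau:W\to[0,\infty)$ is a \emph{Krivine type} of a block subspace $Z$ if there are normalized vectors $u_1^k<\dots<u_k^k$ in $Z$, with $u_k^k<u_1^{k+1}$, such that for every $w\in W$
$$\sup\big\{\big|\|u\|_w-\tau(w)\big|:\ u\in[u_1^k,\dots,u_k^k],\ N(u)=1\big\}\longrightarrow0\qquad(k\to\infty).$$
\end{definition}

Such a $\tau$ is a type, since $(u_1^k)_k$ generates it. The existence of Krivine types is a form of Krivine's theorem \cite{k}. We include a short proof, based on the approximate eigenvectors used by Lemberg \cite{l}.

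\begin{lemma}\label{krivine}
Every block subspace has a Krivine type. Among the Krivine types of $[b_i]$ there is one that is maximal in the pointwise order.
\end{lemma}

\begin{proof}
Fix a block subspace $Z$ and $k\in\N$. We first find normalized $u_1<\dots<u_k$ in $Z$, arbitrarily far to the right, such that for each $w\in W_k$ the seminorm $\|\cdot\|_w$ is within $1/k$ of a constant on the normalized vectors of their span.

By Ramsey's theorem \cite{bs} there is a normalized block sequence $(z_i)$ in $Z$ such that, for $w\in W_k$ and every $n$, the limit
$$\nu_w(a_1,\dots,a_n)=\lim_{i_1<\dots<i_n,\ i_1\to\infty}\Big\|\sum_{j=1}^na_jz_{i_j}\Big\|_w$$
exists uniformly on bounded sets of coefficients. It depends only on the ordered list of the nonzero $|a_j|$. So we may regard $\nu_w$ as a seminorm on finitely supported functions on $\R$, with $\nu_w\le\|w\|_1\|\cdot\|_p$. For functions $h_j$ supported in $(0,1)$, let $h_1\oplus\dots\oplus h_m$ be the sum of their translates to the intervals $(j-1,j)$.

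Fix an irrational $\xi\in(0,1)$. Let $g_n$ be equal to $n^{-1/p}$ at the points $(\xi+j)/n$, $0\le j<n$, and to zero elsewhere. The functions $g_n$ have disjoint supports. For a finite set $G\subseteq\N$ put $g_G=|G|^{-1/p}\sum_{n\in G}g_n$. Then $\|g_G\|_p=1$, and $g_{mG}$ has the same ordered list of values as $m^{-1/p}(g_G\oplus\dots\oplus g_G)$, with $m$ summands.

Given $M$, let $G$ be the set of integers whose prime factors are at most $M$ and occur with exponents less than $R$. Then
$$\eta=\max_{m\le M}\|g_{mG}-g_G\|_p=\max_{m\le M}\big(|mG\,\triangle\,G|/|G|\big)^{1/p}$$
tends to $0$ as $R\to\infty$. Let $m_1,\dots,m_k$ be positive integers with sum $M$, and put $a_j=(m_j/M)^{1/p}$. The functions $\bigoplus_ja_jg_{m_jG}$ and $g_{MG}$ have the same ordered list of values. Hence
$$\Big|\nu_w\Big(\bigoplus_{j=1}^ka_jg_G\Big)-\nu_w(g_G)\Big|\le2\eta\|w\|_1 .$$
For large $M$ these vectors $(a_j)$ form an arbitrarily fine net in the positive part of the unit sphere of $\ell_p^k$. So it suffices to take $M$ large, then $R$ large, and to let $u_1,\dots,u_k$ be successive copies of $g_G$ on a distant part of $(z_i)$.

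Now let $k\to\infty$ and pass to a subsequence along which the constants converge for every rational $w$. By \eqref{lip} we obtain a Krivine type of $Z$.

By \eqref{lip}, every sequence of Krivine types of $[b_i]$ has a pointwise convergent subsequence. By a diagonal choice of the vectors $u^k_j$, its limit is again a Krivine type. Enumerate the nonempty rational sequences in $W$ as $w^1,w^2,\dots$. Then $\sum_j2^{-j}\tau(w^j)/\|w^j\|_1$ attains its maximum on the Krivine types of $[b_i]$, and any maximizer is maximal in the pointwise order.
\end{proof}

\section{Stabilization of mixed Tsirelson norms on $\ell_p$}

Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$, and let $\|\cdot\|$ be a classical or modified mixed Tsirelson norm that is continuous on $\ell_p$. For every infinite dimensional subspace $X\subseteq\ell_p$ there is $L\ge0$ with the following property: for every $\eps>0$ there is an infinite dimensional subspace $Y\subseteq X$ such that
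\begin{equation}\label{stable}
(L-\eps)\|x\|_p\le\|x\|\le(L+\eps)\|x\|_p\qquad\text{for all }x\in Y .
\end{equation}
\end{theorem}

If the norm is equivalent to $\|\cdot\|_p$, then $L>0$. Hence it does not $\lambda$-distort any subspace of $\ell_p$ for any $\lambda>1$. In particular, the constant $\lambda_p$ of \cite{p} can be any number greater than $1$.

A distorting norm could also be sought by restricting a mixed Tsirelson norm to some other copy of $\ell_p$. In the classical case this is impossible too.

\begin{theorem}\label{copies}
Let $1<p<\infty$ and $\eps>0$. In a classical mixed Tsirelson space, every subspace isomorphic to $\ell_p$ contains a subspace $(1+\eps)$-isomorphic to $\ell_p$. The same holds in a modified mixed Tsirelson space with $d=1$.
\end{theorem}

Both theorems rest on two steps. Lemma \ref{lower} gives the lower estimate for every Krivine type. Proposition \ref{core} derives the upper estimate from maximality. In both we fix an $\ell_p$-sequence $(b_i)$ and keep the conventions of the previous section.

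\begin{lemma}\label{lower}
Suppose that $d=1$. Then every sequence generating a Krivine type satisfies the lower estimate.
\end{lemma}

\begin{proof}
Let $(x_k)$ generate a Krivine type $\tau$, and let $u^k_j$ be the vectors from the definition of a Krivine type. Fix a nonempty $w\in W$, numbers $a,b\ge0$ with $a^p+b^p=1$, and $0<\eps<1$.

Choose $j$ with $2^j>1/\eps$. Since $d=1$, some $\cm_n$ contains a set with $m\ge2$ elements, where $(\theta_nm^{1/q})^j>1-\eps$. Put $R=m^j$ and $\rho=(1-\eps)R^{-1/q}$. Form $w'$ by replacing each term $w_i$ of $w$ with $R$ consecutive terms equal to $\rho w_i$. By \eqref{iterate}, $\|x\|_w\ge\|x\|_{w'}$ for all $x$ far enough to the right. So whenever $w'=v^\frown v'$, inequality \eqref{concat} gives
\begin{equation}\label{split}
\liminf_k\|ax_k+b\tau\|_w\ge a\tau(v)+b\tau(v') .
\end{equation}
In the modified case $\|\cdot\|_{w'}$ does not depend on the order of the terms of $w'$, so $v^\frown v'$ may be any rearrangement of $w'$. It remains to choose $v$ and $v'$.

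\

\noindent\textsc{Classical case.} Put $L=\tau((1))$. We first show that $\tau(v)=L\|v\|_q$ for every $v\in W$. Let $u=k^{-1/p}(u_1^k+\dots+u_k^k)$. In computing $\|u\|_v$ we may use intervals. An interval $E$ cuts at most two of the $u^k_i$. If it contains the supports of exactly $k'$ of them, then $\|Eu\|=L(k'/k)^{1/p}+o(1)$ as $k\to\infty$, uniformly in $E$. Therefore
$$\|u\|_v=L\max\Big\{\sum_iv_i(k_i/k)^{1/p}:\ k_i\in\N\cup\{0\},\ \sum_ik_i\le k\Big\}+o(1).$$
The left side tends to $\tau(v)$ and the right side to $L\|v\|_q$.

We have $\|w'\|_q=(1-\eps)\|w\|_q$, and the $q$-th power of each term of $w'$ is at most $\eps\|w'\|_q^q$. So we can write $w'=v^\frown v'$ with $\|v\|_q^q/\|w'\|_q^q$ within $\eps$ of $a^p$. As $\eps\to0$, the right side of \eqref{split} tends to
$$L\|w\|_q\big(a^{1+p/q}+b^{1+p/q}\big)=L\|w\|_q=\tau(w).$$

\noindent\textsc{Modified case.} Write $w^{(i)}$ for the concatenation of $i$ copies of $w$. Applying \eqref{concat} to $i^{-1/p}(u^k_1+\dots+u^k_i)$ and letting $k\to\infty$, we get $\tau(w^{(i)})\ge i^{1/q}\tau(w)$. Take $i=\lfloor a^pR\rfloor$, $v=\rho w^{(i)}$ and $v'=\rho w^{(R-i)}$. The right side of \eqref{split} is then at least
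$$(1-\eps)\,\tau(w)\Big(a\,(i/R)^{1/q}+b\,(1-i/R)^{1/q}\Big),$$
which tends to $\tau(w)$ as $\eps\to0$.
\end{proof}

\begin{proposition}\label{core}
Suppose that $d=1$. There are a normalized block sequence $(y_i)$ in $[b_i]$ and $L>0$ such that, for every $k$,
$$\big|\,\|y\|-LN(y)\big|\le2^{1-k}N(y)\qquad\text{for all }y\in[y_i]_{i\ge k} .$$
\end{proposition}

\begin{proof}
Let $\tau$ be a maximal Krivine type of $[b_i]$. By Lemmas \ref{lower} and \ref{select}, there is a normalized block sequence $(z_i)$ satisfying \eqref{sel}. Let $\sigma$ be a Krivine type of $[z_i]$, with associated vectors $u_j^k\in[z_i]$. Taking $y=0$ and $z=u_1^k$ in \eqref{sel} and letting $k\to\infty$, we find that $\sigma\ge\tau$. Since $\sigma$ is also a Krivine type of $[b_i]$, maximality gives $\sigma=\tau$.

Thus the sequence $(u_1^k)_k$ generates $\tau$, and by Lemma \ref{lower} it satisfies the lower estimate. We check that it satisfies the upper estimate as well. Let $w\in W$ be rational, and let $a,b\ge0$ with $a^p+b^p=1$. Let $i_k$ be the first index $i$ such that $z_i$ occurs in $u_2^k$. Then $i_k\to\infty$. For large $k$, inequality \eqref{sel} with $y=au_1^k$ and $z=bu_2^k$ gives
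$$\|au_1^k+b\tau\|_w\le\|au_1^k+bu_2^k\|_w+2^{1-i_k}.$$
The right side tends to $\sigma(w)=\tau(w)$, as required.

Now apply the two-sided form of Lemma \ref{select} to $(u_1^k)_k$, with $y=0$ and $w=(1)$. This gives the sequence $(y_i)$, with $L=\tau((1))\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\|\cdot\|\le C\|\cdot\|_p$. Choose $x_i\in X$ and a block sequence $(b_i)$ with $\|b_i\|_p=1$ and $\|x_i-b_i\|_p\le2^{-i-1}$. The linear map $J$ given by $Jb_i=x_i$ satisfies $\|Jy-y\|_p\le2^{-k}\|y\|_p$ on $[b_i]_{i\ge k}$. It is therefore enough to find $L\ge0$ and a block sequence $(y_i)$ in $[b_i]$ such that, for each $\eps>0$, \eqref{stable} holds on some tail $[y_i]_{i\ge k}$.

Suppose first that $\inf\|y\|/\|y\|_p=0$ on every tail of $[b_i]$. Choose successive $y_i$ with $\|y_i\|_p=1$ and $\|y_i\|\le2^{-i}$, and take $L=0$.

Otherwise some tail of $(b_i/C)$ is an $\ell_p$-sequence, and for it $N=C\|\cdot\|_p$. Lemma \ref{critical} gives $d=1$, and Proposition \ref{core} completes the proof.
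\end{proof}

\begin{proof}[Proof of Theorem \ref{copies}]
The subspace contains a sequence equivalent to the unit vector basis of $\ell_p$, and this sequence is weakly null. By the gliding hump argument, it has a subsequence that is $(1+\eps')$-equivalent to a block sequence, where $\eps'>0$ is as small as we wish. A multiple of that block sequence is an $\ell_p$-sequence. We have $d=1$, by Lemma \ref{critical} in the classical case and by assumption in the modified case. A distant tail of the sequence given by Proposition \ref{core} then yields the required subspace.
\end{proof}

\begin{remark}\rm
A modified space with $d<1$ falls under Theorem \ref{main}, with $L=0$. It may still contain copies of $\ell_p$ on which its norm is not equivalent to $\|\cdot\|_p$, as far as our argument shows. We have not decided whether Theorem \ref{copies} holds for such copies.
\end{remark}

\section{Stabilization constants of $|\cdot|_{p,r}$ and $\|\cdot\|_{p,r}$}

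Call $L$ a \emph{stabilization constant} of a norm on $X$ if, for every $\eps>0$, \eqref{stable} holds on some infinite dimensional subspace of $X$. Recall that
$$\gamma_{p,r}=\frac{q\,(1-r^{-1/q})}{(1-r^{-1})^{1/q}\,(\ln r)^{1/p}} .$$

\begin{theorem}\label{constants}
Let $1<p<\infty$ and let $r\ge2$ be an integer.
\begin{enumerate}
\item[(a)] For every $\eps>0$, every infinite dimensional subspace of $\ell_p$ contains an infinite dimensional subspace on which
$$(1-\eps)\gamma_{p,r}\|x\|_p\le|x|_{p,r}\le(1+\eps)\gamma_{p,r}\|x\|_p .$$
No other number is a stabilization constant of $|\cdot|_{p,r}$.
\item[(b)] All stabilization constants of $\|\cdot\|_{p,r}$ lie in $[2^{-1/q}\gamma_{p,r},\gamma_{p,r}]$. There is an infinite dimensional subspace on which all of them equal $\gamma_{p,r}$, and another on which all of them are smaller than $\gamma_{p,r}$.
\end{enumerate}
\end{theorem}

Stabilization constants exist by Theorem \ref{main}. We identify them by evaluating the norms on special vectors that can be found in every block subspace.

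\

\noindent\textbf{Notation.} As in \cite{p}, put $s=r^{1/p}$ and $t=r^{1/q}$, and let $K_{q,r}$ and $K_{q,r}^{\cm}$ be the norming sets of $\|\cdot\|_{p,r}$ and $|\cdot|_{p,r}$. Their elements have coordinates in $\{0\}\cup\{\pm t^j:j\in\Z\}$. An $r$-adic interval is one of the form $[kr^{-j},(k+1)r^{-j})$.

\

Part (b) of the next lemma is \cite[Lemma 2.6]{p}. The last assertion of part (c) is recalled in \cite[Section 3]{p} from an earlier preprint.

\begin{lemma}\label{intervals}
Let $0\ne f\in c_{00}$ have coordinates in $\{0\}\cup\{\pm t^j:j\in\Z\}$.
\begin{enumerate}
\item[(a)] $f\in K_{q,r}$ if and only if there are disjoint $r$-adic intervals $I_i\subseteq[0,1)$, $i\in\supp f$, of lengths $|f(i)|^q$, arranged in the order of their indices.
\item[(b)] $f\in K_{q,r}^{\cm}$ if and only if $\|f\|_q\le1$.
\item[(c)] Let $H$ be the set of $i\in\supp f$ at which $|f|$ is larger than at the preceding point of $\supp f$. If $\|f\|_q^q+\|Hf\|_q^q\le1$, then $f\in K_{q,r}$. In particular this holds if $2\|f\|_q^q\le1$.
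\end{enumerate}
\end{lemma}

\begin{proof}
For (a), match the immediate successors of a node of the tree-analysis with the $r$ equal parts of an $r$-adic interval, starting from $[0,1)$ at the root. For (c), place the intervals from left to right, each at the first available position. A gap arises only before an interval $I_i$ with $i\in H$, and it is shorter than $I_i$. For (b), the condition is necessary by induction on the tree. It is sufficient by (c), applied to the decreasing rearrangement of $|f|$, since $K_{q,r}^{\cm}$ contains $K_{q,r}$ and is invariant under permutations and changes of sign.
\end{proof}

\noindent\textbf{Notation.} For $x\in c_{00}$ let $\mu_x$ be the measure on $\R/\Z$ that gives mass $|x(i)|^p$ to the point $\log_s|x(i)|$, for each $i\in\supp x$. A block sequence $(x_k)$ with $\|x_k\|_p=1$ is \emph{equidistributed} if $\mu_{x_k}$ converges weakly to Lebesgue measure.

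\

The next lemma is a continuous version of the averaging in \cite[Lemma 4.6]{p}.

\begin{lemma}\label{equi}
Every block subspace of $c_{00}$ contains an equidistributed sequence.
\end{lemma}

\begin{proof}
Take a block sequence $(z_i)$ in the subspace such that $\|z_i\|_p=1$ and $\mu_{z_i}$ converges weakly to a measure $\mu$. Choose successive finite sets $F_{k,j}$, for $k\in\N$ and $1\le j\le k$, with $|F_{k,j}|=\lfloor r^{k+j/k}\rfloor$. Put
$$x_k=\sum_{j=1}^k\big(k|F_{k,j}|\big)^{-1/p}\sum_{i\in F_{k,j}}z_i .$$
Multiplying a vector $z$ by $m^{-1/p}$ divides $\mu_z$ by $m$ and rotates it by $-\log_rm$. Moreover $\log_r|F_{k,j}|=k+j/k+o(1)$, uniformly in $j$. So for each fixed integer $n\ne0$ the Fourier coefficients satisfy
$$|\widehat{\mu}_{x_k}(n)|=|\widehat\mu(n)|\,\Big|\frac1k\sum_{j=1}^k\exp(2\pi\sqrt{-1}\,nj/k)\Big|+o(1)\longrightarrow0 .$$
Hence $(x_k)$ is equidistributed.
\end{proof}

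\begin{proof}[Proof of Theorem \ref{constants}]
Write $\gamma=\gamma_{p,r}$. By the usual perturbation argument, the subspaces in \eqref{stable} may be taken to be block subspaces. If $X$ is the closed span of a block sequence, they may be taken inside its linear span. By Theorem \ref{main} and Lemma \ref{equi}, it is therefore enough to estimate the two norms along an equidistributed sequence $(x_k)$. We may assume that $x_k\ge0$.

For $x\ge0$, $\kappa>0$ and $i\in\supp x$, write $x(i)=\kappa s^{\xi_i-j_i}$ with $j_i\in\Z$ and $0\le\xi_i<1$. Define $f=f_{x,\kappa}$ by $f(i)=t^{-j_i}$ on $\supp x$ and $f(i)=0$ elsewhere. Since $st=r$,
$$\|f\|_q^q=\kappa^{-p}\sum_ix(i)^pr^{-\xi_i},\qquad\langle x,f\rangle=\kappa^{1-p}\sum_ix(i)^pt^{-\xi_i}.$$
Put
$$A=\int_0^1r^{-\xi}\,d\xi=\frac{1-r^{-1}}{\ln r},\qquad B=\int_0^1t^{-\xi}\,d\xi=\frac{q(1-t^{-1})}{\ln r},$$
so that $\gamma=BA^{-1/q}$. Take $\kappa^p=cA$ with $c\ge1$, and let $f_k=f_{x_k,\kappa}$. Equidistribution gives
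\begin{equation}\label{limits}
\|f_k\|_q^q\longrightarrow1/c,\qquad\langle x_k,f_k\rangle\longrightarrow c^{-1/q}\gamma .
\end{equation}

\noindent\textsc{Lower bounds.} By Lemma \ref{intervals}, for large $k$ we have $f_k\in K_{q,r}^{\cm}$ if $c>1$, and $f_k\in K_{q,r}$ if $c>2$. Hence
$$\liminf_k|x_k|_{p,r}\ge\gamma,\qquad\liminf_k\|x_k\|_{p,r}\ge2^{-1/q}\gamma .$$

\noindent\textsc{Upper bound.} Take $c=1$ and put $\lambda=\kappa(1-t^{-1})/(1-r^{-1})$. For $i\in\supp x$ let $\psi_i(\eta)=x(i)\eta-\lambda\eta^q$. Then
\begin{equation}\label{increment}
\psi_i(t^{-j})-\psi_i(t^{-j-1})=(1-t^{-1})\,t^{-j}\big(x(i)-\kappa s^{-j}\big),\qquad j\in\Z .
\end{equation}
So the maximum of $\psi_i$ over $\{0\}\cup\{t^j:j\in\Z\}$ is attained at $f(i)$. For nonnegative $g\in K_{q,r}^{\cm}$ supported in $\supp x$ we have
\begin{equation}\label{deficit}
\langle x,g\rangle=\langle x,f\rangle+\lambda(1-\|f\|_q^q)-\Delta,
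\end{equation}
where
$$\Delta=\sum_i\big(\psi_i(f(i))-\psi_i(g(i))\big)+\lambda(1-\|g\|_q^q)\ge0 .$$
With \eqref{limits} this gives $\limsup_k|x_k|_{p,r}\le\gamma$. Since $\|\cdot\|_{p,r}\le|\cdot|_{p,r}$, we have proved (a) and the first sentence of (b).

\

\noindent\textsc{A subspace with constant $\gamma$.} Let $b_n$ be the indicator of a set with $n$ elements, these sets being successive. For $x\in[b_n]_{n\ge n_0}$, the functional $f=f_{x,\kappa}$ is constant on each of these sets. Hence $\|Hf\|_q^q\le\|f\|_q^q/n_0$, with $H$ as in Lemma \ref{intervals}(c). If $(x_k)$ is equidistributed in $[b_n]$ and $c>1$, it follows that $f_k\in K_{q,r}$ for large $k$. Thus $\|x_k\|_{p,r}\to\gamma$.

\

\noindent\textsc{A subspace with smaller constants.} Let $b_n=e_{3n-2}+s^{-1}e_{3n-1}+e_{3n}$ and $x=\sum_na_nb_n\ge0$, and take $c=1$. When $a_n>0$, the three coordinates of $a_nb_n$ have a common value of $\xi_i$. On them $f$ has the form $(\eta,\eta/t,\eta)$, with $\eta^q\ge\kappa^{-p}a_n^p/r$. Call $n$ \emph{good} if this common value lies in $[\frac13,\frac23]$. Let $g\in K_{q,r}$ be nonnegative and supported in $\supp x$, and consider a good $n$.

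Suppose that $g\ne f$ on $\supp b_n$. By \eqref{increment}, one of the three terms $\psi_i(f(i))-\psi_i(g(i))$ is then at least $\beta a_n^p$, where $\beta>0$ depends only on $p$ and $r$.

Suppose instead that $g=f$ on $\supp b_n$, and consider the intervals assigned to $g$ by Lemma \ref{intervals}(a). The intervals $I_{3n-2}$ and $I_{3n}$ both have length $\eta^q$, so the distance between them is a positive multiple of $\eta^q$. The only assigned interval between them is $I_{3n-1}$, of length $\eta^q/r$. So a set of measure at least $(1-r^{-1})\eta^q$ is left uncovered there. These sets are disjoint for different $n$, and their total measure is at most $1-\|g\|_q^q$.

Combining the two cases, we get $\Delta\ge\beta'\sum_{n\text{ good}}\|a_nb_n\|_p^p$, where $\beta'>0$ depends only on $p$ and $r$. Along an equidistributed sequence in $[b_n]$ the last sum tends to $\frac13$. By \eqref{limits} and \eqref{deficit}, $\limsup_k\|x_k\|_{p,r}\le\gamma-\beta'/3$. This completes the proof of (b).
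\end{proof}

\end{document}
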